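\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\AS}{\mathrm{AS}}

\title{A short proof of the Steklov maximization theorem\\
for trees of odd diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the largest possible value of the first nonzero Steklov eigenvalue of a
tree with leaf boundary, given order and given odd diameter. Ai, Lin and Shi
[arXiv, 2026] proved that only two explicit spiders can attain it, and that just one
does when the order is large. We give a short proof of their theorem. A single test
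function in the ordinary Rayleigh quotient compares an arbitrary tree directly with
a spider and settles the equality case. The branch lengths then follow from convexity
at a fixed value of the spectral parameter. We also recover the explicit rule for
choosing between the two spiders, and we prove that the extremizer is unique for
every order.
\end{abstract}

\section{Introduction}
Shape optimization for Steklov eigenvalues starts with Weinstock's inequality for
planar domains~\cite{Weinstock}; see~\cite{GP} for a survey. Al Sayed, Bogosel, Henrot
and Nacry~\cite{ABHN} treated Euclidean domains of prescribed diameter. This paper
deals with the same constraint for trees.

Let $T=(V,E)$ be a finite tree with at least three vertices. Its boundary
$\delta\Omega$ is the set of leaves. A number $\lambda$ is a \emph{Steklov eigenvalue}
of $T$ if some nonzero $f\colon V\to\mathbb R$ satisfies
$$
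\sum_{w'\sim w}\bigl(f(w)-f(w')\bigr)=
\begin{cases}
0, & w\notin\delta\Omega,\\
\lambda f(w), & w\in\delta\Omega.
\end{cases}
$$
The eigenvalues are listed as $0=\lambda_1(T)<\lambda_2(T)\le\cdots$. Put
$$
\mathcal E(f):=\sum_{ww'\in E}\bigl(f(w)-f(w')\bigr)^2,
\qquad
\|f\|^2:=\sum_{\omega\in\delta\Omega}f(\omega)^2 .
$$
The only spectral fact that we quote is the Rayleigh principle
(see, e.g., \cite[Section~2]{HeHuaFlows}):
\begin{equation}\label{eq:rayleigh}
\lambda_2(T)\,\|f\|^2\le\mathcal E(f)
\qquad\text{for all } f\colon V\to\mathbb R
\text{ with }\sum_{\omega\in\delta\Omega}f(\omega)=0 .
\end{equation}
An \emph{extremizer} is a tree that maximizes $\lambda_2$ among the trees of order $n$
and diameter $D$.

The Steklov problem on graphs was introduced by Hua--Huang--Wang~\cite{HHW} and
Hassannezhad--Miclo~\cite{HM}. For trees, He and Hua~\cite{HeHua} proved that
$\lambda_2\le 2/D$, and sharp bounds under degree conditions appear
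in~\cite{AJLY,WW}. Lin and Zhao~\cite{LinZhao} found the maximum of $\lambda_2$ for
given $n$ and $D$ when $D$ is even or $D=3$, and they introduced almost seesaw trees
to bound it from below for the other diameters. Ai, Lin and Shi~\cite{ALS} then solved
the problem for all odd $D$. Theirs is the only earlier proof that we know of, and our
aim is to give a simpler one.

The \emph{spider} $S(\ell_1,\dots,\ell_b)$ consists of $b$ paths, called branches, of
lengths $\ell_1,\dots,\ell_b$, which share one endpoint and are otherwise disjoint.
As in~\cite{ALS}, the \emph{generalized almost seesaw trees} are
$$
\AS(r,q+2,c,t):=S\bigl(r+1,\,r,\,
\underbrace{c+1,\dots,c+1}_{t},\,\underbrace{c,\dots,c}_{q-t}\bigr).
$$

\begin{theorem}[{Ai--Lin--Shi \cite[Theorem~1.2]{ALS}}]\label{thm:main}
Let $D=2r+1\ge3$ and $n\ge D+1$, and put $M=n-2r-2$ and $s=\lceil r/2\rceil$. For
$M=0$ the only extremizer is the path on $n$ vertices. For $M\ge1$ define integers
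$q_\pm,c_\pm,t_\pm$ by
$$
q_-=\max\{1,\lfloor M/s\rfloor\},\qquad q_+=\lceil M/s\rceil,\qquad
M=q_\pm c_\pm+t_\pm,\quad 0\le t_\pm<q_\pm .
$$
Then each extremizer is isomorphic to
$$
S_-:=\AS(r,q_-+2,c_-,t_-)\qquad\text{or}\qquad S_+:=\AS(r,q_++2,c_+,t_+).
$$
The extremizer is unique whenever $\lambda_2(S_-)\ne\lambda_2(S_+)$, and whenever $n$
is large enough in terms of $D$.
\end{theorem}

We keep this notation throughout. If $M=0$, the path is the only competitor, so we
assume from now on that $M\ge1$. The main step is the following comparison, a one-step
form of the reduction principle \cite[Theorem~1.3]{ALS}.

\begin{theorem}\label{thm:reduction}
Let $T$ be a tree of order $n$ and diameter $2r+1$. There are integers
$\ell_1,\dots,\ell_q\in\{1,\dots,r\}$ with sum $M$ such that
$$
\lambda_2(T)\le\lambda_2\bigl(S(r+1,r,\ell_1,\dots,\ell_q)\bigr),
$$
and the inequality is strict unless $T$ is isomorphic to this spider.
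\end{theorem}

The classification in \cite[Theorem~4.3]{ALS} allows two different extremizers at
some orders. A separate argument, not needed for Theorem~\ref{thm:main}, rules this
out.

\begin{theorem}\label{thm:unique}
For every odd $D\ge3$ and every $n\ge D+1$, the extremizer is unique up to
isomorphism.
\end{theorem}

Our proof of Theorem~\ref{thm:main} differs from that of~\cite{ALS} in both of its
main parts. The reduction to spiders in~\cite{ALS} goes through the inverse
Dirichlet-to-Neumann form and its cut decomposition, a Lagrange multiplier analysis of
double spiders, a domination theorem and a branch-transfer lemma. A further lemma
balances the two longest branches. Here all these steps are replaced by one application
of~\eqref{eq:rayleigh} and the completion of a square. The remaining branch lengths are
optimized in~\cite{ALS} by differentiating implicitly defined eigenvalues along
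deformations. We fix the spectral parameter $x=1/\lambda$ instead. A branch of length
$\ell$ then has a cost of $1/(\ell(x-\ell))$ per edge, which is least at the integer
nearest to $x/2$, namely $s$.

Several ingredients come from earlier work, although we prove everything that we use.
The root equation for spiders, the interpolation between integer branch lengths, the
idea of distributing the edges among the leaves, and the threshold polynomial are taken
from \cite[Lemma~2.2, Theorem~2.6, Theorem~3.6 and Proposition~4.2]{ALS},
respectively. Our test function is built path by path, and on each path it is a
$\lambda$-flow in the sense of He and Hua~\cite{HeHuaFlows}. Its growth away from a
central edge imitates that of a Fiedler vector of a tree~\cite{Fiedler}.
Theorem~\ref{thm:unique} uses the familiar device of passing to an algebraic conjugate
of an eigenvalue.

Section~\ref{sec:profiles} treats spiders, and Section~\ref{sec:reduction} proves
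Theorem~\ref{thm:reduction}. The proof of Theorem~\ref{thm:main} ends in
Section~\ref{sec:two}. The rest of Section~\ref{sec:global} gives the threshold rule
and proves Theorem~\ref{thm:unique}.

\section{Profile optimization at a fixed spectral parameter}\label{sec:profiles}

\subsection{Profiles and the root equation}

\begin{definition}
A \emph{profile} is an unordered list $\pi=(\ell_1,\dots,\ell_q)$ of integers in
$\{1,\dots,r\}$, called parts, with sum $M$. It is \emph{balanced} if any two parts
differ by at most $1$. We write
$$
S_\pi:=S(r+1,r,\ell_1,\dots,\ell_q),\qquad
F_\pi(x):=\frac1{x-r-1}+\frac1{x-r}+\sum_{i=1}^q\frac1{x-\ell_i}.
$$
\end{definition}

Each $S_\pi$ has order $n$ and diameter $2r+1$. For every integer $q$ with
$q\le M\le qr$ there is exactly one balanced profile with $q$ parts. This applies to
$q_-$ and $q_+$, because
$$
q_-\le q_+\le M\le q_-s+s-1\le q_-(2s-1)\le q_-r .
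$$
Call these two profiles $\pi_-$ and $\pi_+$, so that $S_{\pi_\pm}=S_\pm$.

On $(r,r+1)$ the function $F_\pi$ decreases strictly from $+\infty$ to $-\infty$, and
on $(r+1,\infty)$ it is positive. It therefore has exactly one zero $\rho_\pi$ greater
than $r$, and $\rho_\pi<r+1$. We abbreviate $F_{\pi_\pm}$ and $\rho_{\pi_\pm}$ to
$F_\pm$ and $\rho_\pm$.

\begin{lemma}\label{lem:root}
For every profile $\pi$ we have $\lambda_2(S_\pi)=1/\rho_\pi$.
\end{lemma}

\begin{proof}
The equations at the interior vertices say that $f$ is affine on each branch and that
the outward slopes sum to zero. Let $\mu$ be the value at the center, and let $x>r$.
For a branch of length $\ell$ and slope $z$, the boundary equation with $\lambda=1/x$
is $xz=\mu+\ell z$, that is, $(x-\ell)z=\mu$.

If $\mu=0$, all branches of length at most $r$ have slope zero. So does the one
remaining branch, and $f=0$. If $\mu\ne0$, then $x\ne r+1$, the slopes are
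$\mu/(x-\ell)$, and their sum is $\mu F_\pi(x)$. Thus $1/x$ is an eigenvalue exactly
when $F_\pi(x)=0$, and $1/\rho_\pi$ is the only eigenvalue in $(0,1/r)$.
\end{proof}

\subsection{Optimal branch lengths}

\begin{lemma}\label{lem:optimal}
Fix $x\in(r,r+1)$. If $\pi$ minimizes $F_\pi(x)$ among all profiles, then $\pi=\pi_-$
or $\pi=\pi_+$.
\end{lemma}

\begin{proof}
The profile $\pi=(\ell_1,\dots,\ell_q)$ minimizes $\sum_i h(\ell_i)$, where
$h(\ell):=1/(x-\ell)$ for $\ell=1,\dots,r$. By strict convexity, replacing two parts
$\ell\ge\ell'+2$ by $\ell-1$ and $\ell'+1$ would lower this sum. Hence $\pi$ is
balanced.

Extend $h$ to $[1,r]$ by linear interpolation and put $g(y):=h(y)/y$. For a balanced
profile with $q$ parts,
$$
\sum_{i=1}^q h(\ell_i)=q\,h(M/q)=M\,g(M/q).
$$
Between consecutive integers $c$ and $c+1$, the positive function $g$ is affine in
$1/y$, and
$$
\frac1{g(c+1)}-\frac1{g(c)}=(c+1)(x-c-1)-c(x-c)=x-(2c+1).
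$$
Since $2s-1\le r<x<r+1\le2s+1$, it follows that $g$ decreases strictly on $[1,s]$ and
increases strictly on $[s,r]$. If $q\le M/s$, then $s\le M/q_-\le M/q$, and minimality
forces $q=q_-$. If $q\ge M/s$, then $M/q\le M/q_+\le s$, and minimality forces
$q=q_+$.
\end{proof}

\section{A test function and direct reduction to spiders}\label{sec:reduction}
We cut the tree into paths and place on each path a multiple of the function found in
Lemma~\ref{lem:root} for a branch of the same length.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
\emph{Step 1: the profile.}
A longest path of $T$ consists of a middle edge $uv$ and two paths of length $r$, which
start at $u$ and $v$ and end at leaves. Every vertex is within distance $r$ of
$\{u,v\}$, as otherwise there would be a longer path. Grow $T$ from this longest path
by taking the other leaves one at a time, each time adding the path from the current
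subtree to the new leaf. Let the $i$-th added path start at $p_i$ and have length
$\ell_i$, for $i=1,\dots,q$. Then $1\le\ell_i\le r$ and
$\sum_i\ell_i=(n-1)-(2r+1)=M$, so $\pi=(\ell_1,\dots,\ell_q)$ is a profile. The edges
other than $uv$ are now partitioned into $q+2$ paths directed away from $uv$, one
ending at each leaf.

Put $\rho=\rho_\pi$ and $\theta=\rho-r\in(0,1)$. The equation $F_\pi(\rho)=0$ reads
\begin{equation}\label{eq:theta}
\frac1\theta+\sum_{i=1}^q\frac1{\rho-\ell_i}=\frac1{1-\theta}.
\end{equation}

\smallskip
\noindent\emph{Step 2: the test function.}
Set $f(u)=\alpha$ and $f(v)=\beta$, and extend $f$ along the $q+2$ paths in the order
of their construction: on a path of length $\ell$ starting at $p$, let $f$ be affine
with slope $f(p)/(\rho-\ell)$. Since $f$ depends linearly on $(\alpha,\beta)$, we can
choose $(\alpha,\beta)\ne(0,0)$ so that $\sum_{\omega\in\delta\Omega}f(\omega)=0$.
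Exchanging the names of $u$ and $v$ if necessary, assume $|\alpha|\le|\beta|$. As
$\rho>r$, the function $|f|$ is nondecreasing along every path. Hence
$|f|\ge|\alpha|$ on $V$, and $\|f\|\ge|\beta|>0$.

A path of length $\ell$ starting at $p$ has the value $\rho f(p)/(\rho-\ell)$ at its
leaf. Its edges and its leaf therefore contribute
$$
\frac{\ell f(p)^2}{(\rho-\ell)^2}-\frac{\rho f(p)^2}{(\rho-\ell)^2}
=-\frac{f(p)^2}{\rho-\ell}
$$
to $\mathcal E(f)-\|f\|^2/\rho$. Summing these terms, adding the edge $uv$, and using
$f(p_i)^2\ge\alpha^2$ and~\eqref{eq:theta}, we get
\begin{equation}\label{eq:key}
\begin{aligned}
\mathcal E(f)-\frac{\|f\|^2}{\rho}
&=(\alpha-\beta)^2-\frac{\alpha^2+\beta^2}{\theta}
  -\sum_{i=1}^q\frac{f(p_i)^2}{\rho-\ell_i}\\
&\le(\alpha-\beta)^2-\frac{\alpha^2}{1-\theta}-\frac{\beta^2}{\theta}
=-\frac{\bigl(\theta\alpha+(1-\theta)\beta\bigr)^2}{\theta(1-\theta)}\le0 .
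\end{aligned}
\end{equation}
By~\eqref{eq:rayleigh} and Lemma~\ref{lem:root},
$\lambda_2(T)\le1/\rho=\lambda_2(S_\pi)$.

\smallskip
\noindent\emph{Step 3: equality.}
If $\lambda_2(T)=1/\rho$, then by~\eqref{eq:rayleigh} both inequalities
in~\eqref{eq:key} are equalities. So $|f(p_i)|=|\alpha|$ for all $i$, and
$\theta|\alpha|=(1-\theta)|\beta|$. Since $q\ge1$, equation~\eqref{eq:theta} gives
$\theta>1-\theta$, whence $0<|\alpha|<|\beta|$. Then $|f|$ increases strictly along
every path, and $u$ is the only vertex at which $|f|=|\alpha|$. Thus $p_i=u$ for all
$i$, which means that $T\cong S_\pi$.
\end{proof}

\section{Global classification and uniqueness}\label{sec:global}

\subsection{The two candidates}\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:reduction} and Lemma~\ref{lem:root}, an extremizer is a spider
$S_\pi$ with $\rho_\pi\le\rho_\sigma$ for every profile $\sigma$. Since $F_\sigma$
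decreases on $(r,r+1)$, this gives $F_\sigma(\rho_\pi)\ge0=F_\pi(\rho_\pi)$.
Lemma~\ref{lem:optimal} with $x=\rho_\pi$ shows that $\pi\in\{\pi_-,\pi_+\}$. In
particular, two extremizers can exist only if $\pi_-\ne\pi_+$ and $\rho_-=\rho_+$.

It remains to exclude this for large $n$. If $s\mid M$, then $\pi_-=\pi_+$. So let
$M=ks+t$ with $1\le t<s$ and $k\ge s$. Then $\pi_-$ has $t$ parts $s+1$ and $k-t$ parts
$s$, while $\pi_+$ has $s-t$ parts $s-1$ and $k+1-s+t$ parts $s$. Hence
\begin{equation}\label{eq:G}
G(x):=F_+(x)-F_-(x)=\frac{s-t}{x-s+1}+\frac{2t+1-s}{x-s}-\frac{t}{x-s-1}
\end{equation}
is a nonzero rational function independent of $k$, and $\rho_-=\rho_+$ implies
$G(\rho_-)=0$. Raising $k$ by one adds $1/(x-s)$ to $F_-$, and so increases $\rho_-$
strictly. Thus, for each of the finitely many $t$, only finitely many $k$ can give
$\rho_-=\rho_+$.
\end{proof}

\subsection{The threshold rule}
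Formula~\eqref{eq:G} also yields the comparison of the two candidates given in
\cite[Proposition~4.2]{ALS}.

\begin{proposition}\label{prop:threshold}
Let $M=ks+t$ with $1\le t<s$ and $k\ge s$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $r=2s$ and $2t\le s-1$, then $\lambda_2(S_-)>\lambda_2(S_+)$.
\item If $r=2s-1$ and $2t\ge s-1$, then $\lambda_2(S_-)<\lambda_2(S_+)$.
\item Otherwise $\lambda_2(S_-)-\lambda_2(S_+)$ has the sign of $k-\kappa$, where
$$
\kappa=t-(\zeta-s)\left(\frac1{\zeta-r-1}+\frac1{\zeta-r}+\frac t{\zeta-s-1}\right),
\qquad
\zeta=\frac{3s+\sqrt{(s-2)^2+8t}}2 .
$$
\end{enumerate}
\end{proposition}

\begin{proof}
The three denominators in~\eqref{eq:G} are positive on $(r,r+1)$. Over their product,
$G$ has the numerator $N(x)=(x-s)(x-2s)+s-1-2t$, whose larger zero is $\zeta$. We have
$$
N(2s-1)=-2t<0,\qquad N(2s)=s-1-2t,\qquad N(2s+1)=2(s-t)>0 .
$$
So $G(x)$ has the sign of $x-\zeta$ on $(r,r+1)$. Since $F_+(\rho_-)=G(\rho_-)$, the
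numbers $\lambda_2(S_-)-\lambda_2(S_+)$, $\rho_+-\rho_-$ and $\rho_--\zeta$ all have
the same sign. The displayed values give $\zeta\le r$ in case~(i) and $\zeta\ge r+1$ in
case~(ii), which settles these cases. In case~(iii) they give $r<\zeta<r+1$, and then
$\rho_--\zeta$ has the sign of $F_-(\zeta)=(k-\kappa)/(\zeta-s)$.
\end{proof}

\subsection{Uniqueness at every order}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Suppose that $\pi_-\ne\pi_+$ and $\rho_-=\rho_+=:\rho$. Then
$q_-<M/s<q_+=q_-+1$, so all parts of $\pi_-$ are at least $s$ and all parts of $\pi_+$
are at most $s$. Delete their common parts, with multiplicity. This leaves a list $A$
of $m$ parts of $\pi_-$ and a list $B$ of $m+1$ parts of $\pi_+$. The two lists have
equal sums, each takes one value or two consecutive values, and every entry of $A$
exceeds every entry of $B$. Write
$$
G(x):=F_+(x)-F_-(x)=\sum_{\ell\in B}\frac1{x-\ell}-\sum_{\ell\in A}\frac1{x-\ell}
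=\frac{N(x)}{\prod_j(x-j)},
$$
where $j$ runs over the $d\le4$ distinct values in the two lists. Since $B$ has one
more entry than $A$, the polynomial $N\in\mathbb Z[x]$ is monic of degree $d-1$.

If one of the lists takes two values, then $G$ has poles with residues of the same sign
at these values, and so vanishes between them. This gives $d-2$ zeros of $N$, and
$\rho$ is the last one. None of them is an integer. Being monic of degree at most $3$,
the polynomial $N$ is therefore irreducible over $\mathbb Q$, and $\deg N\ge2$. Since
$F_\pm\in\mathbb Q(x)$ vanish at $\rho$, they vanish at every zero of $N$.

Now $F_-<0$ on $(-\infty,s)$, so $B$ takes a single value $b$. Consequently $A$ takes
two values $a$ and $a+1$, and
$$
G(x)=\frac{(x-\rho)(x-\rho')}{(x-b)(x-a)(x-a-1)},
\qquad a<\rho'<a+1,\qquad F_+(\rho')=0 .
$$
Because $A$ and $B$ have equal sums, $G(x)=x^{-1}+O(x^{-3})$ as $x\to\infty$. This
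forces $\rho+\rho'=2a+b+1$, so $r=\lfloor\rho\rfloor=a+b$. Moreover $m\ge2$ and
$(m+1)b>ma$, whence $b>2(a-b)$. It follows that
$$
r-\rho'>b-1\ge2(a-b)\ge a+1-b>\rho'-b>0 .
$$
All parts of $\pi_+$ are smaller than $\rho'$, and at least $m+1\ge3$ of them equal
$b$. Therefore
$$
F_+(\rho')\ge\frac3{\rho'-b}-\frac2{r-\rho'}>0,
$$
a contradiction.
\end{proof}

Altogether we obtain the order-by-order classification \cite[Theorem~4.3]{ALS}, with
the possibility of a tie removed. If $M<s$ or $s\mid M$, the extremizer is $S_-=S_+$.
Otherwise $M=ks+t$ with $k\ge1$ and $1\le t<s$. Then $\rho_-\ne\rho_+$, and the
extremizer is the candidate with the smaller root. For $k\ge s$ it is named by
Proposition~\ref{prop:threshold}, and the case $k=\kappa$ never occurs.

\end{document}
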